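\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Th}{T_{\rm hg}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hdv}{\widehat{\operatorname{div}}\,}

\title{\bf A Limiting Temperature for All Spherically Symmetric\\ Phases of the Type IIA NS5-brane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the type IIA NS5-brane, described in eleven-dimensional supergravity as an M5-brane with a transverse circle, has a limiting temperature. Every static equilibrium phase that is invariant under the Euclidean group of the world-volume and under transverse $SO(4)$ rotations has $T<\frac43\Th$, where $\Th$ is the Hagedorn temperature. The bound holds at every energy, for any number of horizon components, and also away from the near-extremal limit. Previously a maximal temperature, $1.177\,\Th$, was known only numerically and only along the known branches, and it was open whether another phase takes over when the system is heated further. The proof combines two pointwise curvature inequalities for Kaluza-Klein black holes with two exact sum rules. We also obtain lower bounds on the entropy of near-extremal D$p$-branes on a circle.
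\end{abstract}

\section{Introduction}

Type IIA NS5-branes provide a holographic description of a theory that is neither gravitational nor a local field theory, the $(2,0)$ Little String Theory \cite{BRS,Seiberg}. The standard near-extremal background of $N$ such branes has the same temperature at all energies \cite{Malda,MS},
\begin{equation}
\Th=\frac{1}{2\pi\sqrt N\,l_s}\ .
\end{equation}
A basic question is whether the theory can be made much hotter than this.

Harmark and Obers \cite{HO} studied the question by viewing the NS5-brane as an M5-brane with a transverse circle. They applied the map of \cite{HO02,HO04} to the numerical Kaluza-Klein black holes of \cite{Wiseman,KW}. They found that a phase localized on the circle dominates the standard background in the canonical ensemble, and that this phase turns around at
\begin{equation}
T_\star=1.177\,\Th\ .
\end{equation}
This left a puzzle. Either the canonical ensemble runs out of classical backgrounds, or an unknown phase takes over at higher temperature. The second option is what happens for D$p$-branes on a circle, where the localized phase also turns around but the uniform phase continues to arbitrarily high temperature.

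Following individual branches cannot decide between the two options, and the space of solutions is large. It contains multi-black hole configurations \cite{DHMO}, and the localized and non-uniform branches turn around repeatedly near their merger point \cite{Kol,KA,KMA}. Rigorous work has addressed the uniqueness of the black string on a small circle \cite{APW,AP}, while \cite{KS,BFR} analyze one-loop effects around the standard background. We know of no earlier bound on the temperature that covers the whole space of solutions.

The main result of this paper is such a bound. {\sl Every static equilibrium phase of $N$ M5-branes with a transverse circle that has $ISO(5)\times SO(4)$ symmetry obeys}
\begin{equation}\label{main}
\frac{T^2}{\Th^2}\ \le\ \frac{1559}{880}\ ,\qquad\text{and hence}\qquad T<\frac43\,\Th\ .
\end{equation}
The precise assumptions are listed in Section \ref{sec:basic}. They include all the phases used in \cite{HO} to find $T_\star$. They place no restriction on the energy, the tension, the number of horizons or the stability of the solution. Within this symmetry class there is therefore no phase that continues to high temperature, and the existence of a limiting temperature is a consequence of the field equations. The constant is not sharp, but it is only about $13\%$ above $T_\star$. No numerical input enters the proof.

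The method is to show, by the maximum principle, that two combinations of curvature components are non-negative on every spherically symmetric Kaluza-Klein black hole. Both vanish on the Schwarzschild-Tangherlini solution. We then use them to compare a sum rule for the temperature with a sum rule for the length of the circle. Divergence identities of this general kind go back to Robinson's proof of static uniqueness \cite{Robinson}, and were developed further by Agostiniani and Mazzieri \cite{AM}. Applying the maximum principle to a difference of sectional curvatures is familiar from rotationally symmetric Ricci flow \cite{AK}.

The paper is organized as follows. Section \ref{sec:basic} defines the class of backgrounds. Section \ref{sec:map} shows that all of them come from neutral Kaluza-Klein black holes. Section \ref{sec:curv} proves the curvature inequalities, and Section \ref{sec:therm} derives \eqref{main}. Section \ref{sec:Dp} treats D$p$-branes, and Section \ref{sec:con} contains the conclusions.

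\section{Basic facts on NS5-branes with a transverse circle}\label{sec:basic}

We consider static, magnetically charged solutions of eleven-dimensional supergravity of the form
\begin{equation}\label{ansatz}
\begin{gathered}
ds^2=H^{-1/3}\Big(-V^2dt^2+\sum_{i=1}^5dy_i^2\Big)+H^{2/3}g\ ,\qquad g=g_2+\rho^2d\Omega_3^2\ ,\\
*F_4=dA\wedge dt\wedge dy_1\wedge\dots\wedge dy_5\ .
\end{gathered}
\end{equation}
Here $g_2$ is an arbitrary metric on a connected surface $\Sigma$, and $H>0$, $V$, $\rho$ and $A$ are independent functions on $\Sigma$. The powers of $H$ are only a choice of parametrization. By a {\sl phase} we mean a solution with the following properties.

\begin{itemize}
\item {\bf Regularity.} The surface $\Sigma$ is compact apart from one cylindrical end. Its boundary consists of a non-empty horizon $\CH$, where $V=0$, and a possibly empty axis $\CA$, where $\rho=0$. Both functions are positive elsewhere. The solution is smooth on the axis and on the horizon, which is non-degenerate. The topology of $\Sigma$ is otherwise arbitrary.

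\item {\bf Equilibrium.} All horizon components have the same temperature $T$, so the Euclidean solution is smooth. The potential $A$ is single-valued and takes the same value on all horizon components. We choose this value to be zero.

\item {\bf Asymptotics.} On the end we can use coordinates $(\rho,z)$, with $z\sim z+L$, in which
\begin{equation}\label{asym}
g_2=d\rho^2+dz^2+O(\rho^{-1})\ ,\qquad V^2=1-\frac{R_0^{m-1}}{\rho^{m-1}}+O(\rho^{-m})\ .
\end{equation}
Here $m=3$ is the dimension of the sphere. The error terms gain a factor $1/\rho$ under each of the first two derivatives. The number of branes is fixed by
\begin{equation}\label{charge}
\rho^3H^2\partial_\rho A\ \to\ 2Nl_s^2\ ,
\end{equation}
where $l_s^2=2\pi l_p^3/L$.
\end{itemize}

We allow two behaviors of $A$ and $W\equiv V/H$ at infinity. In the {\sl near-extremal} case the solution approaches the extremal throat, which has $W=A=\rho^2/(Nl_s^2)$. We then require that $A\to\infty$ and that $W-A$ tends to a constant. In the {\sl non-extremal} case $H\to1$ and $A$ tends to a positive constant.

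The uniform, non-uniform and localized phases of \cite{HO} belong to the near-extremal class, and so do their copies on the circle.

\section{All symmetric phases come from Kaluza-Klein black holes}\label{sec:map}

The map of \cite{HO02,HO04} turns a neutral Kaluza-Klein black hole into an M5-brane phase. To exclude unknown phases we need the converse. We obtain it by adapting the classical argument that relates the electrostatic potential to the lapse, see \cite{GIS,LZ} for higher-dimensional versions.

Write $\phi=\log V$ and $\hdv J=V^{-1}\dv_g(VJ)$. On invariant scalars the eleven-dimensional Laplacian is $H^{-2/3}\hdv\nabla$. The $tt$ and $yy$ Einstein equations and the Bianchi identity of $F_4$ are equivalent to
\begin{equation}\label{eom11}
\hdv\nabla\phi=0\ ,\qquad \hdv\nabla\log W=\frac{|\nabla A|^2}{W^2}\ ,\qquad \hdv\frac{\nabla A}{W^2}=0\ .
\end{equation}
The transverse Einstein equations then read
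\begin{equation}\label{trans}
\Ric(g)-\frac{\Hess V}{V}=\frac{dW\otimes dW-dA\otimes dA}{2W^2}-\frac12\,d\phi\otimes d\phi\ .
\end{equation}

By the maximum principle $A>0$ outside the horizon. For either behavior at infinity, $(W^2-A^2)/A$ has a finite limit, which we call $b$. Define $\Psi=W^2-A^2-bA$. From \eqref{eom11} we get $\hdv(W^{-2}\nabla\Psi)=0$. For every $\epsilon>0$ the two functions $\epsilon A\pm\Psi$ solve this equation, vanish on $\CH$ and are positive near infinity. They are therefore non-negative. Letting $\epsilon\to0$ gives
\begin{equation}\label{WA}
W^2=A(A+b)\ .
\end{equation}
Near the horizon $W^2$ is of order $V^2$, while $A=O(V^2)$ by smoothness. Thus $b>0$.

It follows from \eqref{eom11} and \eqref{WA} that
\begin{equation}
\log\frac{A}{(A+b)V^2}=-2\log\big[H(A+b)\big]
\end{equation}
is harmonic on the Euclidean solution. The right-hand side is smooth at the horizon and has a finite limit at infinity. It is therefore a constant, which we write as $\log c$. Solving for $H$ and $A$ we find
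\begin{equation}\label{HA}
H=\frac{1-cV^2}{b\sqrt c}\ ,\qquad A=\frac{\sqrt c\,V^2}{H}\ .
\end{equation}
Positivity of $H$ requires $c\le1$, and $c=1$ is the near-extremal case.

By \eqref{WA} the first term on the right of \eqref{trans} is $b^2dA\otimes dA/(8W^4)$. Since $b\,dA/W^2=2\,d\phi$, it cancels the second term. Hence $-V^2dt^2+g$ is a six-dimensional vacuum black hole. As $H$ has the same value on all of $\CH$, so does the surface gravity $\kappa=|\nabla V|_{\CH}$ of this black hole.

Finally, \eqref{HA} gives $H^2\nabla A=2V\nabla V/b$, so \eqref{charge} fixes $b=R_0^2/(Nl_s^2)$. The temperature of \eqref{ansatz} is $\kappa/(2\pi\sqrt{H_{\CH}})$, that is
\begin{equation}\label{temp}
\frac{T}{\Th}=c^{1/4}\,\kappa R_0\ \le\ \kappa R_0\ .
\end{equation}
It remains to bound $\kappa R_0$ for neutral Kaluza-Klein black holes.

\section{Curvature inequalities for Kaluza-Klein black holes}\label{sec:curv}

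For use in Section \ref{sec:Dp} we keep the dimension $m\ge3$ of the sphere general for now. Thus $g=g_2+\rho^2d\Omega_m^2$ obeys the static vacuum equations $\Delta V=0$ and $V\Ric(g)=\Hess V$, with the regularity and equilibrium conditions above and with asymptotics \eqref{asym}. We write $\Delta$ for the Laplacian of $g$, $\nabla^2$ for that of $g_2$, and $\CK$ for the Gauss curvature of $g_2$. We define
\begin{equation}
\begin{gathered}
\sigma=\log\rho\ ,\qquad G=|\nabla V|\ ,\qquad x=V^2\ ,\qquad u=1-x\ ,\qquad B=\frac{\Hess_{g_2}V}{V}\ ,\\
X=\frac{1-|\nabla\rho|^2}{\rho^2}\ ,\qquad Y=\nabla\phi\cdot\nabla\sigma\ ,\qquad Z=mX-2Y\ .
\end{gathered}
\end{equation}
The maximum principle gives $0\le V<1$. The functions $X$ and $-Y$ are sectional curvatures of the smooth Euclidean black hole, so they stay bounded at the horizon and at the axis.

The vacuum equations are
\begin{equation}\label{vac}
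\operatorname{tr}B=-mY\ ,\qquad \frac{\Hess_{g_2}\rho}{\rho}=\frac{\CK-B}{m}\ ,\qquad \frac{\nabla^2\rho}{\rho}=(m-1)X-Y\ .
\end{equation}
Taking the trace of the second one gives
\begin{equation}\label{gauss}
\CK=\frac{m-1}{2}Z-Y\ .
\end{equation}
Differentiating the definitions of $X$ and $Y$ gives
\begin{align}
\nabla X&=-2X\nabla\sigma-\frac2m(\CK-B)\nabla\sigma\ ,\label{dX}\\
\nabla Y&=B\nabla\sigma+\frac1m(\CK-B)\nabla\phi-Y(\nabla\phi+\nabla\sigma)\ .\label{dY}
\end{align}
Integrating $\Delta V=0$ gives the flux relation
\begin{equation}\label{flux}
\kappa J_m=\frac{m-1}{2}R_0^{m-1}L\ ,\qquad J_k\equiv\int_\CH\rho^k\,ds\ ,
\end{equation}
where $s$ is arc length in $\Sigma$. In particular $R_0>0$.

\subsubsection*{A preliminary estimate}

We first need $X\ge0$. This is a known type of estimate for Ricci-flat warped products \cite{Case,Rimoldi}, and the proof in our setting is short.

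Consider the Euclidean three-metric $V^2d\tau^2+g_2$ on the region $\rho>0$. It is smooth at the horizon. Its Ricci tensor is $m\Hess\rho/\rho$, and its Laplacian satisfies $\rho\Delta_3\rho=(m-1)(1-\omega)$, where $\omega=|\nabla\rho|^2$. At a critical point of $\omega$, Bochner's formula becomes
\begin{equation}
\tfrac12\Delta_3\,\omega=|\Hess\rho|^2+(m-1)\frac{\omega(\omega-1)}{\rho^2}\ .
\end{equation}
So $\omega$ has no maximum larger than one. Since $\omega\to1$ at the axis and at infinity, $\omega\le1$ everywhere. This is $X\ge0$.

\subsubsection*{The first inequality}

We now show that
\begin{equation}\label{Zpos}
Z\ge0\ .
\end{equation}
From \eqref{gauss}--\eqref{dY} we have
\begin{equation}
\nabla Z+(m+1)Z\nabla\sigma+\frac{m-1}{m}Z\nabla\phi=\frac2m\,\mathbf J\ ,\qquad \mathbf J\equiv\big(B+(m+1)Y\big)\nabla\phi\ .
\end{equation}
The function $\xi=V^{(m-1)/m}\rho^{m+1}Z$ therefore obeys
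\begin{equation}\label{dxi}
\nabla\xi=\frac2m\,V^{(m-1)/m}\rho^{m+1}\,\mathbf J\ .
\end{equation}
It vanishes on $\CH$ and on $\CA$. By \eqref{asym}, the $\rho$-component of $\mathbf J$ at large $\rho$ is $\rho^{-1}(\partial_\rho V)^2(1+o(1))$. Hence $\xi$ is increasing in $\rho$ near infinity. If $\xi$ is negative somewhere, it therefore has a negative minimum at an interior point of $\Sigma$.

At that point $\mathbf J=0$. Moreover $\nabla\phi\ne0$, since otherwise $Y=0$ and $Z=mX\ge0$. Thus $\nabla\phi$ is an eigenvector of $B$ with eigenvalue $-(m+1)Y$. By \eqref{vac} the other eigenvalue is $Y$.

Now write $V^2\mathbf J=\frac12\nabla G^2+(m+1)VY\nabla V$. Bochner's formula on $\Sigma$, together with $\nabla^2V=-mVY$ and \eqref{dY}, gives
\begin{equation}
\frac{\dv_{g_2}(V^2\mathbf J)}{V^2}=|B|^2-(m^2+m+1)Y^2+B(\nabla\phi,\nabla\sigma)-\frac1mB(\nabla\phi,\nabla\phi)+\frac{m+1}{m}\CK|\nabla\phi|^2\ .
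\end{equation}
At the minimum $|B|^2=(m^2+2m+2)Y^2$ and $B(\nabla\phi,\nabla\sigma)=-(m+1)Y^2$, so the $Y^2$ terms cancel. What remains is $\frac{m+1}{m}(\CK+Y)|\nabla\phi|^2$. By \eqref{gauss} and \eqref{dxi} this means
\begin{equation}
\nabla^2\xi=\frac{m^2-1}{m^2}\,|\nabla\phi|^2\,\xi<0\ ,
\end{equation}
which is impossible at a minimum. This proves \eqref{Zpos}.\footnote{With the usual asymptotic expansion of the metric, the limit of $\xi$ is proportional to the tension along the circle. So \eqref{Zpos} is a pointwise counterpart of the positive tension theorem \cite{Traschen}. We do not use that theorem.}

\subsubsection*{The second inequality}

We now set $m=3$ and show that
\begin{equation}\label{Qpos}
Q\equiv Y-\frac{2G^2}{3u}\ \ge\ 0\ .
\end{equation}
For a weak field $u=\sum_i a_i^3/r_i^3$ sourced by points on the axis, this reduces to the Cauchy-Schwarz inequality. On the uniform string $Z=3Q=R_0^2/\rho^4$.

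Put $\beta=2x/(3u)$, so that $Q=Y-\beta|\nabla\phi|^2$ and $\nabla\beta=(2\beta+3\beta^2)\nabla\phi$. Consider
\begin{equation}
\Xi=\Omega\,VQ\ ,\qquad \Omega=V^{1/3}u^{-2/3}\rho^4\ .
\end{equation}
This function vanishes on $\CH$ and on $\CA$. It is positive near infinity, because $\rho^4Q\to R_0^2/3$. If \eqref{Qpos} fails, $\Xi$ thus has a negative minimum at an interior point.

At that point $Q<0$, so $\nabla\phi\neq0$. We rescale the metric by a constant so that $|\nabla\phi|=1$ there. In a suitable orthonormal frame we can write
\begin{equation}\label{frame}
\nabla\phi=(1,0)\ ,\qquad \nabla\sigma=(Y,q)\ ,\qquad Y=\beta+Q\ ,\qquad
B=\begin{pmatrix}\eta-4\beta&\gamma\\ \gamma&\beta-3Q-\eta\end{pmatrix},
\end{equation}
which defines $q$, $\eta$ and $\gamma$. We also set $\nu=\frac13+\beta-Q$, which is positive.

Consider first the condition $\nabla\Xi=0$. It reads $\nabla Q+Q\big[4\nabla\sigma+(\frac43+2\beta)\nabla\phi\big]=0$. From \eqref{dY} and $\CK=Z-Y$ we have
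\begin{equation}
\nabla Q=B\Big(\nabla\sigma-\big(\tfrac13+2\beta\big)\nabla\phi\Big)+\Big(\tfrac13Z-\tfrac43Y-3\beta^2\Big)\nabla\phi-Y\nabla\sigma\ .
\end{equation}
The two components of the condition are then
\begin{equation}\label{crit}
\tfrac13Z=\nu\eta-q\gamma-3Q^2\ ,\qquad \nu\gamma=-q\eta\ .
\end{equation}
They imply $(\nu^2+q^2)\eta=\nu(\frac13Z+3Q^2)$. By \eqref{Zpos} we conclude that $\eta\ge0$.

Consider next the Laplacian. At a critical point of $\Xi$ we have
\begin{equation}\label{lap}
\frac{\Delta\Xi}{\Omega V}=I_1-I_2+Q\,I_3\ ,
\end{equation}
where
\begin{equation}
I_1=\frac{\Delta(\nabla V\cdot\nabla\sigma)}{V}\ ,\qquad I_2=\frac1V\Delta\Big(\frac{2VG^2}{3u}\Big)\ ,\qquad I_3=\Delta\log\Omega-|\nabla\log\Omega|^2\ .
\end{equation}
We evaluate these with Bochner's formula for $g$. The Hessians of $V$ and $\sigma$ have eigenvalues $VY$ and $|\nabla\sigma|^2$ along the sphere. Along $\Sigma$ the Ricci tensor is $B$, and the Hessian of $\sigma$ is $\frac13(\CK-B)-d\sigma\otimes d\sigma$. We also have $\Delta\sigma=2\rho^{-2}-Y$ and $\Delta\phi=-|\nabla\phi|^2$. This gives
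\begin{equation}
I_1=-2\CK Y-\tfrac23|B|^2-2B(\nabla\sigma,\nabla\sigma)+6Y|\nabla\sigma|^2-\frac{4Y}{\rho^2}-\nabla\phi\cdot\nabla Y+2B(\nabla\phi,\nabla\sigma)\ .
\end{equation}
Using \eqref{dY} and $\rho^{-2}=\frac13(Z+2Y)+|\nabla\sigma|^2$, the three terms become
\begin{align}
I_1&=-\tfrac23|B|^2-2B(\nabla\sigma,\nabla\sigma)+B(\nabla\phi,\nabla\sigma)+\tfrac13B_{11}+2Y|\nabla\sigma|^2\nonumber\\
&\qquad-\tfrac13(1+10Y)Z+\tfrac43Y+\tfrac13Y^2\ ,\\
I_2&=2\beta\big(|B|^2+3Y^2\big)+(6\beta+12\beta^2)B_{11}+9\beta^2+18\beta^3\ ,\\
I_3&=\tfrac83Z-8|\nabla\sigma|^2-\tfrac43Y-16\beta Y-\tfrac49+\tfrac23\beta+2\beta^2\ .
\end{align}

Insert \eqref{frame} into \eqref{lap}. The coefficient of $Z$ is $-\frac13(1+10\beta+2Q)$, and we eliminate $Z$ by the first equation in \eqref{crit}. The result splits into four groups of terms.
\begin{itemize}
\item The terms containing $q$ are $2q^2\eta+(2+6\beta-2Q)q\gamma$. By the second equation in \eqref{crit} they equal $-4(\frac13+\beta)q^2\eta/\nu$.
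\item The terms quadratic in $\eta$ and $\gamma$ are $-4(\frac13+\beta)(\eta^2+\gamma^2)$.
\item The remaining terms linear in $\eta$ are $-4\beta(\beta+\frac23)\eta-8(\frac13+\beta)Q\eta$.
\item The terms that involve only $\beta$ and $Q$ are $\frac89Q-12(\frac13+\beta)Q^2$.
\end{itemize}
Adding them we obtain
\begin{equation}
\frac{\Delta\Xi}{\Omega V}=\frac89Q-4\beta\Big(\beta+\frac23\Big)\eta-4\Big(\frac13+\beta\Big)\Big[(\eta+Q)^2+2Q^2+\gamma^2+\frac{q^2\eta}{\nu}\Big]\ .
\end{equation}
Since $Q<0$ and $\eta\ge0$, the right-hand side is strictly negative. This is impossible at a minimum, and \eqref{Qpos} follows.

\section{The limiting temperature of the NS5-brane}\label{sec:therm}

In this section $m=3$, and a prime denotes $d/dx$. Where $G\neq0$ we write $\sigma_1=VY/G$ for the component of $\nabla\sigma$ along $\nabla V$, and $\sigma_2$ for the orthogonal component.

\subsubsection*{A sum rule for the temperature}

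From \eqref{dY} and $\Delta\sigma=2\rho^{-2}-Y$ we get
\begin{align}
\dv_g(G^2\nabla V)&=2V^3B(\nabla\phi,\nabla\phi)\ ,\nonumber\\
\dv_g(V^2Y\nabla V)&=V^3\Big[B(\nabla\phi,\nabla\sigma)-\tfrac13B(\nabla\phi,\nabla\phi)+\big(Y+\tfrac13\CK\big)|\nabla\phi|^2-Y^2\Big]\ ,\\
\dv_g(VG^2\nabla\sigma)&=2V^3\Big[B(\nabla\phi,\nabla\sigma)+\rho^{-2}|\nabla\phi|^2\Big]\ .\nonumber
\end{align}
The Hessian $B$ drops out of the combination $\mathbf U=G^2\nabla V+6V^2Y\nabla V-3VG^2\nabla\sigma$. With $\CK=3(X-Y)$ we find
\begin{equation}
\dv_g\mathbf U=-6VG^2(2\sigma_1^2+\sigma_2^2)\ ,\qquad \mathbf U\cdot\nabla V=G^2(G^2+3xY)\ .
\end{equation}

Let $w(x)$ be a polynomial with $w(0)=1$, and integrate $\dv_g(w\mathbf U)$. The axis does not contribute, since $\rho^3\mathbf U=O(\rho^2)$ there. Neither does infinity. The horizon contributes $\kappa^3J_3$, which equals $\kappa^2R_0^2L$ by \eqref{flux}. Hence
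\begin{equation}\label{sum1}
\kappa^2R_0^2\,L=6\int_\Sigma V\rho^3G^2\Big[w\,(2\sigma_1^2+\sigma_2^2)-\tfrac13w'\,(G^2+3xY)\Big]\ ,
\end{equation}
where integrals over $\Sigma$ use the area element of $g_2$.

\subsubsection*{A sum rule for the length of the circle}

Let $f(x)$ and $h(x)$ be polynomials with $h(0)=0$. By \eqref{vac},
\begin{equation}
\dv_{g_2}\big(fV\nabla\rho+h\rho\nabla V\big)=V\rho\Big[\tfrac23fZ+\tfrac23(2f+3xf'-3h)Y+2h'G^2\Big]\ .
\end{equation}
The flux of this vector field is $f(1)L$ at infinity and zero at the horizon. On the axis $\nabla\rho$ is the inward unit normal. Hence
\begin{equation}\label{sum2}
f(1)\,L=\int_\CA fV\,ds+\int_\Sigma V\rho\Big[\tfrac23fZ+\tfrac23(2f+3xf'-3h)Y+2h'G^2\Big]\ .
\end{equation}

We now choose the weights so that the integrand of \eqref{sum2} dominates that of \eqref{sum1} at every point.

\subsubsection*{Comparing the sum rules}

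We take
\begin{equation}
\begin{gathered}
w=1-\tfrac43x+\tfrac43x^2-\tfrac23x^3\ ,\qquad k\equiv-\tfrac34u\,w'=u\big(u^2+\tfrac12x^2\big)\ ,\\
\tilde w\equiv2xw+(1+x)k=1-\tfrac{13}{6}x^2+\tfrac{14}{3}x^3-\tfrac{17}{6}x^4\ .
\end{gathered}
\end{equation}
On $[0,1]$ the function $w$ decreases from $1$ to $\frac13$, and
\begin{equation}\label{ww}
\tilde w-w=\frac x6\big(8u^3+3xu^2+14x^2u+2x^3\big)\ge0\ .
\end{equation}
We define $h$ and $f$ by
\begin{equation}
h(x)=3\int_0^x\Big(\tilde w(y)-\frac y4\Big)dy\ ,\qquad f(x)=x^{-2/3}\int_0^xy^{-1/3}\Big(h(y)+\frac98\,y(1-y)\Big)dy\ .
\end{equation}
Both are polynomials. Both are non-negative on $[0,1]$, because $\tilde w\ge\frac13$. They satisfy $2f+3xf'-3h=\frac{27}{8}xu$. The bracket in \eqref{sum2} therefore equals $\frac23fZ+6\tilde wG^2+\frac94xuQ$. Using \eqref{Zpos} and dropping the axis term, we get
\begin{equation}\label{low}
f(1)\,L\ \ge\ 6\int_\Sigma V\rho\Big[\tilde w\,G^2+\tfrac38\,xu\,Q\Big]\ .
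\end{equation}

Where $G=0$ the integrands of \eqref{sum1} and \eqref{low} both vanish. Elsewhere we define $\alpha>0$ and $\zeta$ by
\begin{equation}
G^2=\tfrac94u^2\alpha\ ,\qquad Q=\frac{2G^2}{3u}\,\zeta\ .
\end{equation}
Then $\zeta\ge0$ by \eqref{Qpos}, and
\begin{equation}
Y=\tfrac32u(1+\zeta)\alpha\ ,\qquad \sigma_1^2=x(1+\zeta)^2\alpha\ .
\end{equation}
The inequality \eqref{Zpos} says that $\rho^{-2}\ge\sigma_1^2+\sigma_2^2+\frac23Y$, that is
\begin{equation}\label{Zvar}
\rho^{-2}\ \ge\ \sigma_2^2+(1+\zeta)(1+x\zeta)\,\alpha\ .
\end{equation}

Divide both integrands by $6V\rho^3G^2$. The one in \eqref{low} becomes $(\tilde w+\frac14x\zeta)\rho^{-2}$. The one in \eqref{sum1} becomes
\begin{equation}
w\,\sigma_2^2+\Big[2xw(1+\zeta)^2+k(1+x+2x\zeta)\Big]\alpha\ .
\end{equation}
By \eqref{Zvar} and \eqref{ww}, the first minus the second is at least $\alpha P$, where
\begin{equation}
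P=\big(\tilde w+\tfrac14x\zeta\big)(1+\zeta)(1+x\zeta)-2xw(1+\zeta)^2-k(1+x+2x\zeta)\ .
\end{equation}
The term of order $\zeta^0$ vanishes by the definition of $\tilde w$. Thus $P=\zeta\big(P_1+xP_2\,\zeta+\frac14x^2\zeta^2\big)$, with
\begin{align}
P_1&=\tfrac14x-2xuw+(1+x^2)k=u^5+\tfrac14x(u^4+x^4)+\tfrac16x^2u\,(u^2-5xu+8x^2)\ ,\\
P_2&=\tfrac14(1+x)+\tilde w-2w=-u^3+\tfrac14u^4+\tfrac12x^4+\tfrac1{12}xu\,(11u^2-7xu+25x^2)\ .
\end{align}
Both quadratic forms in parentheses are positive definite. So $P_1\ge u^5\ge u^6$ and $P_2\ge-u^3$, and therefore
\begin{equation}
P\ \ge\ \zeta\big(u^3-\tfrac12x\zeta\big)^2\ \ge\ 0\ .
\end{equation}

We have shown that the right-hand side of \eqref{low} is at least that of \eqref{sum1}. This gives $\kappa^2R_0^2\le f(1)$. Integrating the $h$ term in $f(1)$ by parts, we find
\begin{equation}
\begin{aligned}
f(1)&=\frac92\int_0^1\Big[(1-x^{2/3})\,\tilde w+\frac x4\,(x^{-1/3}-1)\Big]dx\\
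&=\frac92\Big[\frac25-\frac{13}{99}+\frac16-\frac1{15}+\frac1{40}\Big]=\frac{1559}{880}<\frac{16}{9}\ .
\end{aligned}
\end{equation}
Together with \eqref{temp}, this completes the proof of \eqref{main}.

\subsubsection*{Canonical ensemble}

Let $T_{\rm max}$ be the supremum of the temperature over all near-extremal phases in our class. The uniform phase shows that $T_{\rm max}\ge\Th$, and we have proved that $T_{\rm max}<1.332\,\Th$. The numerical result of \cite{HO} narrows this to
\begin{equation}\label{window}
1.177\,\Th\ \lesssim\ T_{\rm max}\ <\ 1.332\,\Th\ .
\end{equation}
Above this window the canonical ensemble has no classical saddle point in the class, whether stable or unstable. By \eqref{temp}, keeping the asymptotically flat region does not help. It only multiplies the bound by $c^{1/4}<1$.

\subsubsection*{Microcanonical ensemble}

The near-extremal phases obey the Smarr formula $5TS=2(3-r)E$, where $r$ is the relative tension \cite{HO04}. The bound \eqref{main} then gives
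\begin{equation}
S>\frac{3(3-r)}{10}\,\frac{E}{\Th}\ .
\end{equation}
For $r\le\frac12$, which covers the three branches of \cite{HO}, the entropy therefore exceeds three quarters of the Hagedorn value $E/\Th$. In addition, the first law gives $dS/dE>3/(4\Th)$ along any branch. No branch can thus cross over at high energy to the power-law entropy of a local field theory.

\section{The D$p$-brane case}\label{sec:Dp}

Near-extremal D$p$-branes on a circle are obtained from Kaluza-Klein black holes with $m=7-p$ \cite{HO04}. We show that for every $m\ge3$
\begin{equation}\label{genm}
\frac{2\kappa R_0}{m-1}\ \le\ C_m\equiv\Big(\frac{m}{m-1}\Big)^{\frac{m+1}{2(m-1)}}\ .
\end{equation}
The left-hand side equals one on the uniform string, and $C_m\to1$ at large $m$. The argument does not use \eqref{Qpos}. For $m=3$ it therefore gives a second proof of a limiting temperature, with the weaker constant $C_3=\frac32$. We write $a=m/(2\kappa)$, and from here on a prime denotes $d/ds$ along the horizon.

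\subsubsection*{The horizon must fit on the circle}

By \eqref{vac} we have $\dv_{g_2}\big(V\nabla\rho+\frac2m\rho\nabla V\big)=\frac{m-1}{m}V\rho Z$. Integrating and using \eqref{Zpos} gives
\begin{equation}\label{fit}
L=\frac{J_1}{a}+\int_\CA V\,ds+\frac{m-1}{m}\int_\Sigma V\rho Z\ \ge\ \frac{J_1}{a}\ .
\end{equation}

\subsubsection*{The horizon cannot be too wide}

We start from a gradient estimate of the type used in \cite{Robinson,AM}. Let $\mathcal L=\Delta-\nabla\phi\cdot\nabla$, so that $\mathcal Lu=0$. Bochner's formula and the refined Kato inequality for harmonic functions give, where $G>0$,
\begin{equation}
G\,\mathcal LG=|\Hess V|^2-|\nabla G|^2\ge\frac{|\nabla G|^2}{m+1}\ .
\end{equation}
Hence $\mathcal LG^j\ge0$ for $j=m/(m+1)$. The function $G^j-\kappa^ju$ vanishes on the horizon and at infinity. By the strong maximum principle it is non-positive.

Let $R_\CH$ be the scalar curvature of the horizon. By the Gauss equation, at distance $\lambda$ from the horizon
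\begin{equation}
V=\kappa\lambda+O(\lambda^3)\ ,\qquad G=\kappa\big(1-\tfrac14R_\CH\lambda^2\big)+O(\lambda^4)\ .
\end{equation}
The gradient estimate at order $\lambda^2$ then gives $R_\CH\ge4\kappa^2/j$, that is
\begin{equation}\label{RH}
\frac{R_\CH}{m}=(m-1)\frac{1-\rho'^2}{\rho^2}-\frac{2\rho''}{\rho}\ \ge\ \frac{m+1}{a^2}\ .
\end{equation}

Define $\mu=\rho^{m-1}(1-\rho'^2-\rho^2/a^2)$. Then $\mu'=\rho'\rho^m\big[R_\CH/m-(m+1)/a^2\big]$, so $\mu$ cannot increase as $\rho$ decreases. Start at any point with $\rho'\ne0$ and move in the direction of decreasing $\rho$. We reach either the axis, where $\mu=0$, or a point with $\rho'=0$ and $\rho''\ge0$. At such a point \eqref{RH} gives $\rho<a$, so $\mu>0$. The only points not yet covered are non-degenerate maxima of $\rho$, and these follow by continuity. Thus $\mu\ge0$ everywhere, or $\rho'^2\le1-\rho^2/a^2$.

Now multiply \eqref{RH} by $\rho^m$ and integrate by parts along $\CH$:
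\begin{equation}
\frac{m+1}{a^2}J_m\le(m-1)\int_\CH\rho^{m-2}(1+\rho'^2)\,ds\le(m-1)\Big(2J_{m-2}-\frac{J_m}{a^2}\Big)\ .
\end{equation}
So $J_m/J_{m-2}\le(m-1)a^2/m$. For $m\ge3$, H\"older's inequality gives $J_m/J_1\le(J_m/J_{m-2})^{(m-1)/2}$. Combining this with \eqref{flux} and \eqref{fit},
\begin{equation}
R_0^{m-1}=\frac{m}{m-1}\,\frac{J_m}{aL}\le\frac{m}{m-1}\,\frac{J_m}{J_1}\le\Big(\frac{m-1}{m}\Big)^{\frac{m-3}{2}}a^{m-1}\ .
\end{equation}
This is \eqref{genm}.

\subsubsection*{Entropy bounds}

Under the map of \cite{HO04}, the near-extremal brane has $T\propto\kappa R_0^{(m-1)/2}$ and $TS\propto R_0^{m-1}$. The constants of proportionality are the same for all phases. For $m>3$ the uniform phase has $T\propto R_0^{(m-3)/2}$ and exists at every temperature, so there is no limiting temperature.

Instead, \eqref{genm} says that at a given $T$ the value of $R_0^{(m-3)/2}$ is at least $1/C_m$ times that of the uniform phase. Every spherically symmetric phase obtained from the map therefore obeys
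\begin{equation}
\frac{S(T)}{S_{\rm u}(T)}\ \ge\ \Big(\frac{6-p}{7-p}\Big)^{\frac{8-p}{4-p}}\ ,\qquad p=0,1,2,3\ ,
\end{equation}
where $S_{\rm u}$ is the entropy of the uniform phase. The constant is $36/49$ for D0-branes and $64/125$ for D2-branes. For the NS5-brane, $\kappa R_0$ is the temperature in units of $\Th$, which is why the same inequality bounds $T$ itself.

\section{Conclusions}\label{sec:con}

We have shown that no static equilibrium phase of the type IIA NS5-brane with $ISO(5)\times SO(4)$ symmetry reaches the temperature $\frac43\Th$. This extends the limiting temperature of \cite{HO} from the numerically known branches to the whole symmetry class. It also rules out, within that class, a new phase that would remove the limiting temperature.

We close with three remarks on the scope of the result.

\medskip
\noindent{\bf The value of the limiting temperature.} We have not shown that $T_{\rm max}=T_\star$. An unknown phase inside the window \eqref{window} is not excluded. The weights of Section \ref{sec:therm} were chosen to be easy to check and are not optimal. A sharp bound would presumably have to keep the axis term in \eqref{sum2}, which supplies almost all of $L$ for a small localized black hole.

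\medskip
\noindent{\bf The role of symmetry.} The $SO(4)$ assumption cannot simply be dropped. The bubble-black hole sequences of \cite{EHO} break this symmetry, and it was noted in \cite{HO} that they give phases with arbitrarily high temperature, although with positive free energy. It is natural to ask whether a bound holds without symmetry for all phases with non-positive free energy. We leave this open.

\medskip
\noindent{\bf Quantum corrections.} The result concerns classical supergravity, which is the leading approximation at large $N$. The one-loop effects studied in \cite{KS,BFR} are a separate matter. What \eqref{main} shows is that a description of Little String Theory above $\frac43\Th$, if there is one, cannot be a static classical background in the class considered here.

\end{document}
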